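# Lower bounds on the conductivity exponents of the doping-induced and magnetic-field-induced metal-insulator transitions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the Kubo conductivity $\sigma$ of independent carriers in a doped lattice, with arbitrary magnetic field and spin-orbit coupling. The site energies contain a Lorentzian component of arbitrarily small width $\gamma$. At Fermi energy $E$ and level broadening $\eta$ we prove the exact inequality $(\partial_E^2+\partial_\gamma^2)\ln\sigma\ge-4/(\gamma\eta)$. For a Lipschitz phase boundary it gives $\mu,\mu'\ge\max(2x,\,2-2\nu)$. Here $\mu$ and $\mu'$ are the conductivity exponents of the doping-induced and field-induced transitions, $\sigma\sim\eta^x$ at criticality, and $\nu$ is the localization-length exponent. Wegner's relation is not used. The limit $\eta\to0$ is controlled rigorously when the Hamiltonian is real with one orbital per site. Otherwise we assume that cooling raises $\sigma$ by at most a bounded factor. We also show, independently of the model, that $\mu=\mu'$ at all but countably many points of a smooth, strictly rising phase boundary.

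## I. INTRODUCTION

A doped semiconductor can be taken through the metal-insulator transition (MIT) by changing either the impurity concentration $N$ or the magnetic induction $B$. The two routes define two exponents for the zero-temperature conductivity:

$$\sigma_0\sim(N/N_c-1)^{\mu},\qquad \sigma_0\sim(1-B/B_c)^{\mu'}.\tag{1}$$

For $^{70}$Ge:Ga, Watanabe, Itoh, Ootuka, and Haller [1] measured $\mu=\mu'=1.1$ in strong fields, compared with $\mu=0.5$ at $B=0$. They deduced $\mu=\mu'$ by assuming that both laws hold jointly near a power-law phase boundary. Later work found that the zero-field exponents increase within about 1% of $N_c$ [2,3]. Theoretical estimates come from expansions around two dimensions [4], simulations of the Anderson model [5,6], and density-functional calculations [7].

Much less is known exactly. The main result is the bound $\nu\ge2/3$ of Harris and of Chayes *et al.* [8], which has been revisited several times [9]. It concerns a length. It constrains $\mu$ only if one adds Wegner's relation $\mu=\nu$ [10], which is unproved even without interactions. Recent mathematical work on the three-dimensional metal [11] treats weak disorder, away from the MIT. That work uses the estimate that an energy shift $\delta E$ changes $\sigma$ by at most a factor $(1+|\delta E|/\eta)^4$. Applied at the MIT, this would give only $\mu\ge x$ and $\mu+2\nu\ge1$.

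In this work we show that $\sigma$ is controlled over the much larger range $\delta E\sim\eta^{1/2}$, up to a subpolynomial factor. Under the conditions stated in Secs. III C and III D, we obtain

$$\mu\ge2x,\qquad \mu+2\nu\ge2,\tag{2}$$

and the same inequalities for $\mu'$. To our knowledge, these bounds on the conductivity exponent have not previously been derived without hyperscaling. The first resembles Newman's inequality $\beta\ge2/\delta$ for the order parameter of percolation [12]. We also remove the joint-scaling assumption from the argument for $\mu=\mu'$. We do not derive the measured value 1.1, and our proof of Eq. (2) does not cover electron-electron interaction.

## II. MODEL

We consider a cubic lattice with finitely many orbitals per site. Let $P_r$ project onto site $r$. The Hamiltonian is

$$H=H_0(N,B)+\sum_r v_rP_r .\tag{3}$$

Here $H_0$ is any random Hermitian operator whose range and norm are uniformly bounded. It contains the hopping, dopant potentials, spin-orbit coupling, Zeeman term, and Peierls phases. The $v_r$ are independent of one another and of $H_0$, with density $\gamma/[\pi(v^2+\gamma^2)]$ as in Lloyd's model [13]. This component is essential to our proof. Numerically, Lorentzian disorder gives the same $\nu$ as Gaussian or box disorder [5]. The hopping energy and the lattice constant are set to one.

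Restrict $H$ to a cube $\Lambda$ with open boundaries. Let $X$ be the first coordinate, $J=i[H,X]$, and $G=(E+i\eta-H)^{-1}$. In units of $e^2/\hbar$, the Kubo-Greenwood conductivity is

$$\sigma_\Lambda(w,\eta)=\frac{\eta^2}{\pi|\Lambda|}\big\langle\|[X,G]\|^2\big\rangle=\frac{\eta^2}{\pi|\Lambda|}\big\langle\|GJG\|^2\big\rangle,\qquad w\equiv E+i\gamma .\tag{4}$$

Brackets denote the disorder average, and $\|A\|^2=\mathrm{Tr}\,A^\dagger A$. We exclude the trivial case $J\equiv0$, so that $\sigma_\Lambda>0$. As usual, $\eta$ represents the inelastic broadening at finite temperature. We define

$$\sigma=\limsup_{|\Lambda|\to\infty}\sigma_\Lambda,\qquad \sigma_0(w)=\limsup_{\eta\to0}\sigma(w,\eta),$$

so no limit has to be assumed to exist. The operator norm of $G$ is at most $1/\eta$, and hence

$$\sigma_\Lambda\le M\equiv C_0\,\eta^{-2}\tag{5}$$

with $C_0$ independent of $\Lambda$ and $w$.

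## III. RESULTS

### A. Dependence of the conductivity on energy and disorder

Put $u_r=E-v_r$ and $S=1-2i\eta G$. The matrix $S$ is unitary for real $u_r$. Both $S$ and $G$ are bounded and holomorphic when the $u_r$ lie in the upper half-plane. The density of $u_r$ is the Poisson kernel of that half-plane at $w$, so averaging $S$ or $G$ over $u_r$ amounts to setting $u_r=w$. We mark this substitution by a subscript $r$.

From

$$G_r-G_r^\dagger=-2iG_r^\dagger(\eta+\gamma P_r)G_r=-2iG_r(\eta+\gamma P_r)G_r^\dagger$$

we find

$$1-S_r^\dagger S_r=4\gamma\eta\,G_r^\dagger P_rG_r,\qquad 1-S_rS_r^\dagger=4\gamma\eta\,G_rP_rG_r^\dagger .\tag{6}$$

Let $(A,A')=\langle\mathrm{Tr}\,A^\dagger A'\rangle$, and set

$$\Phi=[X,S],\qquad F=(\Phi,\Phi)=4\pi|\Lambda|\,\sigma_\Lambda .$$

To differentiate $F$ at a given $w$, introduce $\zeta_r=(u_r-w)/(u_r-\bar w)$. These variables are independent and uniform on the unit circle. The Fourier series of $\Phi$ contains only nonnegative powers of each $\zeta_r$.

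Changing $w$ to $w'$ multiplies the density of $\zeta_r$ by

$$1+\sum_{k\ge1}\big(\omega^k\bar\zeta_r^{\,k}+\bar\omega^k\zeta_r^k\big),\qquad \omega=\frac{w'-w}{w'-\bar w}.$$

This factor has no $\omega\bar\omega$ term. At $\omega=0$, therefore,

$$\partial_\omega F=\sum_r(\Phi,\bar\zeta_r\Phi),\qquad \partial_\omega\partial_{\bar\omega}F=\sum_{r\ne s}(\bar\zeta_r\Phi,\bar\zeta_s\Phi).\tag{7}$$

Now write

$$\bar\zeta_r\Phi=D_r+\bar\zeta_r\Phi_r,\qquad D_r=\bar\zeta_r(\Phi-\Phi_r).$$

Since $\Phi_r$ is the value of $\Phi$ at $\zeta_r=0$, the function $D_r$ contains only nonnegative powers of all the variables. The remainder $\bar\zeta_r\Phi_r$ has degree exactly $-1$ in $\zeta_r$. It is thus orthogonal to $\Phi$, to every $D_s$, and to $\bar\zeta_s\Phi$ for $s\neq r$. With $D=\sum_rD_r$, Eq. (7) becomes

$$\partial_\omega F=(\Phi,D),\qquad \partial_\omega\partial_{\bar\omega}F=(D,D)-\sum_r(D_r,D_r).$$

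The Cauchy-Schwarz inequality $|(\Phi,D)|^2\le F\,(D,D)$ then gives

$$\partial_\omega\partial_{\bar\omega}\ln F=\frac{\partial_\omega\partial_{\bar\omega}F}{F}-\frac{|\partial_\omega F|^2}{F^2}\ \ge\ -\frac1F\sum_r(D_r,D_r).\tag{8}$$

The idea of exploiting the absence of negative powers comes from Tang and Wright [14]. They showed that a quantum circuit which uses random phases, but not their inverses, needs of order $\epsilon^{-2}$ queries to detect a bias $\epsilon$ in the phases.

It remains to bound the sum in Eq. (8). Let $Y=X-r_1$, where $r_1$ is the first coordinate of site $r$, so that $YP_r=0$. Then

$$\Phi-\Phi_r=Y(S-S_r)-(S-S_r)Y .$$

Denote the average over $u_r$ alone by $\langle\cdots\rangle_r$. Because $S$ is unitary and has mean $S_r$, Eq. (6) yields

$$\begin{aligned}\big\langle\|(S-S_r)Y\|^2\big\rangle_r&=\mathrm{Tr}\,Y(1-S_r^\dagger S_r)Y\\&=4\gamma\eta\,\|P_r[X,G_r]\|^2\ \le\ 4\gamma\eta\,\big\langle\|P_r[X,G]\|^2\big\rangle_r .\end{aligned}$$

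The last step is Jensen's inequality. In the same way,

$$\big\langle\|Y(S-S_r)\|^2\big\rangle_r\le4\gamma\eta\,\big\langle\|[X,G]P_r\|^2\big\rangle_r .$$

Using $\|A-A'\|^2\le2\|A\|^2+2\|A'\|^2$ and $\sum_rP_r=1$, we obtain

$$\sum_r(D_r,D_r)\le16\gamma\eta\,\big\langle\|[X,G]\|^2\big\rangle=\frac{4\gamma}{\eta}\,F .\tag{9}$$

Finally, $|d\omega/dw'|=1/(2\gamma)$ at $w'=w$, so $\partial_E^2+\partial_\gamma^2=\gamma^{-2}\partial_\omega\partial_{\bar\omega}$ there. Equations (8) and (9) give

$$\boxed{\ \Big(\frac{\partial^2}{\partial E^2}+\frac{\partial^2}{\partial\gamma^2}\Big)\ln\sigma_\Lambda\ \ge\ -\frac{4}{\gamma\eta}\ }\tag{10}$$

for every $\Lambda$, $N$, and $B$, in any dimension.

As a check, two weakly coupled sites have $\sigma_\Lambda\propto(\gamma+\eta)^2/[E^2+(\gamma+\eta)^2]^2$. The left side of Eq. (10) is then $-2/(\gamma+\eta)^2$, which is one eighth of the right side at $\gamma=\eta$.

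### B. Comparison of neighboring samples

Suppose that $\sigma(w,\eta)\le m$ on a disk $|w-w_1|\le t$, where $t<\sqrt\eta$ and $m\le M$. Suppose also that $\mathrm{Im}\,w\ge\gamma_->0$ on the larger disk $|w-w_1|\le\sqrt\eta$. By Eq. (10), the function

$$U_\Lambda(w)=\ln\sigma_\Lambda(w,\eta)+\frac{|w-w_1|^2}{\gamma_-\eta}$$

is subharmonic on the larger disk. The added term lies between $0$ and $1/\gamma_-$.

In the annulus $t<|w-w_1|<\sqrt\eta$, the value $U_\Lambda(w)$ is at most its boundary average with respect to harmonic measure. The outer circle has total weight

$$\theta=\frac{\ln(|w-w_1|/t)}{\ln(\sqrt\eta/t)}.$$

By Eq. (5), $U_\Lambda$ is bounded above uniformly in $\Lambda$. Fatou's lemma therefore lets us take the upper limit $|\Lambda|\to\infty$ inside the boundary average. Using the bound $m$ on the inner circle and $M$ on the outer one, we obtain

$$\sigma(w,\eta)\le e^{1/\gamma_-}\,m\,(M/m)^\theta .\tag{11}$$

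A small conductivity on one disk thus forces a small conductivity nearby, even if a phase boundary lies in between. Like Eq. (10), this involves no assumption about the MIT.

### C. Zero-temperature limit

We next relate $\sigma_0$ to the conductivity at finite $\eta$. Consider first the *real case*, in which $H_0$ is real and there is one orbital per site. This includes conserved spin, since each spin sector can be treated separately. It allows a field that acts through the Zeeman energy or through real changes of the hopping, such as shrinkage of the impurity orbitals.

Since $\eta G^\dagger G=\eta GG^\dagger=i(G-G^\dagger)/2$, Eq. (4) reads $\pi|\Lambda|\sigma_\Lambda=\langle Q(G)\rangle$, where

$$Q(G)=\tfrac12\mathrm{Tr}(GJG^\dagger J)-\tfrac12\mathrm{Re}\,\mathrm{Tr}(GJGJ).$$

Split each $v_r$ into independent Lorentzian parts $v_r'$ and $v_r''$ of widths $\gamma-\delta$ and $\delta$. Replace $v_r''$ by $-i\delta$, one site at a time. The resolvent remains a symmetric matrix throughout.

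Let $G$ and $G'$ be the resolvents before and after the replacement at site $r$. The perturbation has rank one, so $G=G'+c\,gg^T$. Here $g\neq0$ is the $r$th column of $G'$, and $c$ is a bounded scalar function of $v_r''$. Because $G'$ is the average of $G$ over $v_r''$, the average of $c$ vanishes.

The trace $\mathrm{Tr}(GJGJ)$ is bounded and holomorphic in the lower half-plane of $v''_r$, so it averages to $\mathrm{Tr}(G'JG'J)$. The matrix $J$ is Hermitian and antisymmetric, so $g^\dagger Jg$ is real and $g^TJ\bar g=-g^\dagger Jg$. Averaging over $v_r''$ alone, we find

$$\langle Q(G)\rangle=Q(G')-\tfrac12\langle|c|^2\rangle\,(g^\dagger Jg)^2\le Q(G').$$

After all sites have been treated, this gives $\sigma(w,\eta')\le\sigma(w-i\delta,\eta'+\delta)$. Taking $\delta=\eta-\eta'$ and letting $\eta'\to0$, we obtain

$$\sigma_0(w)\le\sup_{0<\delta<\eta}\sigma(w-i\delta,\eta)\qquad(0<\eta<\gamma).\tag{12}$$

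The single-site step is related to the equivalence between a random phase and a one-channel voltage probe [15]. A negative square of the same kind appears in Gao's treatment of weak disorder [11].

With orbital fields or spin-orbit coupling, the corresponding term has no definite sign, and we have not proved Eq. (12). Outside the real case we assume instead that

$$\sigma_0\le C\,\sigma(\eta)\tag{13}$$

for metallic samples near the MIT and small $\eta$, with $C$ fixed.

This is weaker than the usual scaling hypothesis. If $\sigma=\eta^xf(t/\eta^{x/\mu})$ at distance $t$ from the MIT, with $f$ positive and continuous and $f(y)\propto y^\mu$ at large $y$, then Eq. (13) follows. It also matches the data of Ref. [1], where the conductivity at 4 T decreases on cooling in every metallic sample.

### D. Doping-induced and magnetic-field-induced transitions

Let $\lambda$ denote $N$ at fixed $B$, or $B$ at fixed $N$, and put $t=|\lambda/\lambda_c-1|$. We assume that, near the critical point, the insulating side is given by

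$$\tau\equiv E-E_c(\gamma,\lambda)\le0,$$

with $E_c$ Lipschitz continuous. The sample sits at $w(\lambda)=E_F(\lambda)+i\gamma_0$, where $E_F$ is Lipschitz continuous, and it reaches $\tau=0$ at $\lambda_c$.

We define $x\geq0$ and $\nu\ge0$ by bounds on the insulating side alone:

$$\sigma\le C\eta^x\quad(\tau\le0),\qquad\qquad \sigma\le C\eta\,|\tau|^{-2\nu}\quad(\tau<0).\tag{14}$$

These are required for small $\eta$, uniformly for $(w,\lambda)$ near the critical point. The first says that no insulator conducts much better than the critical system. In the second, $\sigma/\eta$ is proportional to the mean-square displacement at time $1/\eta$, so $\nu$ is the exponent of the localization length. Each bound is used separately below, and either may be dropped.

Take a metallic sample with small $t$. By Lipschitz continuity there is a constant $K\ge2$ such that $\tau\le-t$ on the disk of radius $t$ around $w_1=w(\lambda)-Kt$. The value of $\lambda$ is the same throughout this disk, so we never compare different dopant ensembles or different fields.

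Choose

$$h=\sqrt{\ln(1/t)},\qquad \eta=t^2e^{2h}.$$

For small $t$ we have $\eta<t<\sqrt\eta<\gamma_0/2$, so we may take $\gamma_-=\gamma_0/2$. On the disk, Eq. (14) gives $\sigma\le m$ with

$$m=Ct^{2x}e^{2xh}\qquad\text{or}\qquad m=Ct^{2-2\nu}e^{2h}.$$

In both cases $|\ln(M/m)|=O(h^2)$. For $|w-w(\lambda)|<t$ we have $t<|w-w_1|<(K+1)t$, and hence $\theta\le\ln(K+1)/h$. Thus $(M/m)^\theta=e^{O(h)}$. Equation (11), or Eq. (5) if $m>M$, now gives

$$\sigma(w,\eta)\le t^{\,p}\,e^{C'\sqrt{\ln(1/t)}},\qquad p=\max(2x,\,2-2\nu),\tag{15}$$

for all such $w$. This holds in any field and does not use Eq. (13).

In the real case we insert Eq. (15) into Eq. (12), which is allowed because $\delta<\eta<t$. Otherwise we use Eq. (13). Either way,

$$\sigma_0\le t^{\,p}\,e^{C''\sqrt{\ln(1/t)}}.\tag{16}$$

Therefore $\liminf_{t\to0}\ln\sigma_0/\ln t\ge p$. Applying this to $\lambda=N$ and to $\lambda=B$, we arrive at

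$$\boxed{\ \mu,\ \mu'\ \ge\ \max(2x,\ 2-2\nu)\ }\tag{17}$$

Equation (15) also shows what a violation in an orbital field would require. The conductivity of metallic samples would have to rise on cooling, by a factor that is unbounded near the MIT.

## IV. DISCUSSION

### A. Equality of the two exponents

We now turn to the relation between $\mu$ and $\mu'$. The following argument does not use the model, so it applies to interacting carriers as well. It adapts the idea of Bagemihl's ambiguous-point theorem [16].

Let $N_c(B)$ be continuous and strictly increasing on an interval. Let $\sigma_0(N,B)$ be any function that is positive for $N>N_c(B)$. Consider the fields $b$ at which $N_c'(b)$ is finite and nonzero and both exponents in Eq. (1) exist as limits of $\ln\sigma_0/\ln t$. Near the boundary, put

$$q(N,B)=\frac{\ln\sigma_0(N,B)}{\ln[N-N_c(B)]}.$$

As $s\downarrow0$, the function $q$ tends to $\mu(b)$ along the segment $(N_c(b)+s,\,b)$. It tends to $\mu'(b)$ along $(N_c(b),\,b-s)$, because there $N-N_c(B)\simeq N_c'(b)\,s$.

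Suppose that $\mu(b)<\mu'(b)$ for uncountably many $b$. For each of them there are rational numbers $a$ and $\epsilon>0$ such that, for $0<s<\epsilon$, we have $q<a$ on the first segment and $q>a$ on the second. Uncountably many $b$ share the same pair $(a,\epsilon)$. Two of these, $b_1<b_2$, must satisfy

$$b_2-b_1<\epsilon,\qquad N_c(b_2)-N_c(b_1)<\epsilon .$$

The point $(N_c(b_2),b_1)$ then lies on the first segment of $b_1$ and on the second segment of $b_2$. There $q$ would be both smaller and larger than $a$, which is impossible. The case $\mu>\mu'$ is excluded in the same way. Hence

$$\mu(b)=\mu'(b)\quad\text{for all but countably many such } b.\tag{18}$$

In particular, if each exponent is constant over a range of fields, the two constants are equal. Unlike the argument of Ref. [1], this requires no common critical region for the two laws, no continuity of their prefactors, and no power-law form for the boundary.

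### B. Critical exponents

Equation (17) excludes possibilities that the bound $\nu\ge2/3$ leaves open. One might try to reconcile $\mu=1/2$ with that bound by giving up Wegner's relation. In the present model, $\mu=1/2$ requires $\nu\ge3/4$ and $x\le1/4$. Similarly, a jump of $\sigma_0$ at the MIT, as in Mott's picture of a minimum metallic conductivity, requires $\nu\ge1$ and $x=0$.

If three-dimensional Wegner scaling does hold, then $x=1/3$ and $\mu=\nu$. Both inequalities then reduce to $\mu\ge2/3$. The gain in that case is not a larger number but a bound on the infinite-volume conductivity itself. Simulations give $\nu\approx1.57$ at $B=0$ [5] and $\nu\approx1.44$ in a field [6], well inside the allowed region. The approximate self-consistent theory [17] has $\mu=1$ and $\nu=x=1/2$ above four dimensions, and saturates both inequalities. This suggests that they cannot be improved by an argument that ignores the dimension.

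Comparison with Ge:Ga is only indicative, because interactions matter there and the experimental $\nu$ is extracted from hopping conduction. At $B=0$, the wide-range values $\mu=0.5$ and $\nu=0.33$ [1,2] give $\mu+2\nu\approx1.2$. They cannot be asymptotic exponents of a system that meets our conditions. The values found within 1% of $N_c$, namely $\mu\approx1$ and $\nu\approx1.2$ [2,3], satisfy Eq. (17).

In strong fields the critical conductivity varies as $T^{1/2}$ [1]. If Eq. (17) extended to interacting carriers with $\eta\propto T$, it would require $\mu,\mu'\ge1$, just below the measured $1.1\pm0.1$. We have not established that extension.

## V. CONCLUSION

We have derived an exact differential inequality for the Kubo conductivity of a doped lattice with a Lorentzian disorder component, valid in any magnetic field. At a Lipschitz phase boundary it gives $\mu,\mu'\ge\max(2x,2-2\nu)$ without Wegner's relation. The zero-temperature step is proved in the real case and rests on Eq. (13) otherwise. Independently of the model, the two exponents can differ at no more than countably many points of a smooth, strictly rising boundary. Proving Eq. (13) in an orbital field and including interactions remain open problems.

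## REFERENCES

[1] M. Watanabe, K. M. Itoh, Y. Ootuka, and E. E. Haller, Phys. Rev. B **60**, 15817 (1999).

[2] M. Watanabe, K. M. Itoh, Y. Ootuka, and E. E. Haller, Phys. Rev. B **62**, R2255 (2000).

[3] K. M. Itoh, M. Watanabe, Y. Ootuka, E. E. Haller, and T. Ohtsuki, J. Phys. Soc. Jpn. **73**, 173 (2004).

[4] D. Belitz and T. R. Kirkpatrick, Rev. Mod. Phys. **66**, 261 (1994); M. A. Baranov, I. S. Burmistrov, and A. M. M. Pruisken, Phys. Rev. B **66**, 075317 (2002).

[5] K. Slevin and T. Ohtsuki, Phys. Rev. Lett. **82**, 382 (1999).

[6] K. Slevin and T. Ohtsuki, J. Phys. Soc. Jpn. **85**, 104712 (2016).

[7] Y. Harashima and K. Slevin, Phys. Rev. B **89**, 205108 (2014); E. G. Carnio, N. D. M. Hine, and R. A. Römer, Phys. Rev. B **99**, 081201(R) (2019).

[8] A. B. Harris, J. Phys. C **7**, 1671 (1974); J. T. Chayes, L. Chayes, D. S. Fisher, and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

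[9] B. Kramer, Phys. Rev. B **47**, 9888 (1993); M. Janssen, arXiv:cond-mat/9404015; N. Feldman, N. Davidson, and M. Goldstein, arXiv:2308.15532.

[10] F. J. Wegner, Z. Phys. B **25**, 327 (1976).

[11] Y. Gao, "Quantum diffusion at fixed weak disorder in the three-dimensional Anderson model," arXiv:2612.44282, Secs. 4.1 and 6.1, and references therein.

[12] C. M. Newman, J. Stat. Phys. **47**, 695 (1987).

[13] P. Lloyd, J. Phys. C **2**, 1717 (1969).

[14] E. Tang and J. Wright, "Amplitude amplification and estimation require inverses," arXiv:2507.23787.

[15] H. Förster, P. Samuelsson, S. Pilgram, and M. Büttiker, Phys. Rev. B **75**, 035340 (2007).

[16] F. Bagemihl, Proc. Natl. Acad. Sci. U.S.A. **41**, 379 (1955).

[17] D. Vollhardt and P. Wölfle, Phys. Rev. Lett. **48**, 699 (1982).
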